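\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bGa}{\mathbf\Gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\size}{size}

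\title{Galois equidistribution in mixed isogeny orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Pink's conjecture and the mixed hybrid conjecture describe Zariski closures of subsets of isogeny orbits in the universal abelian scheme $\cA_g\to\mathbf A_g$. We study the finer problem of the distribution of Galois orbits.

Let $A$ be an abelian variety with semisimple Hodge group which satisfies the Mumford--Tate conjecture, for instance any product of elliptic curves without CM, and let $P\in A$. We prove that every limit of Galois orbits in the mixed isogeny orbit of $(A,P)$ is a finite combination of real weakly special measures. There is no restriction on the isogenies, the polarisations, or the heights of the points. For torsion points the limits are algebraic. This gives the equidistribution and topological forms of the Andr\'e--Pink--Zannier and Manin--Mumford conjectures over the whole isogeny orbit.

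In the mordellic part, the expected equidistribution is false: Galois orbits of a Zariski generic sequence can accumulate on a circle bundle, or on the zero section. We give a necessary and sufficient condition for equidistribution. We also prove independence from Galois orbits of special points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $g\geq1$ and $m\geq3$. Let $W_\Z=\Z^{2g}$ carry its standard symplectic form $\psi$, put $W=W_\Z\otimes\Q$ and $G=Sp(W)$, and let $\Gamma\leq G(\Z)$ be the principal congruence subgroup of level $m$. We write $\cA_\Gamma\to\mathbf A_\Gamma$ for the universal principally polarised abelian scheme with symplectic level $m$ structure, over $\Q(e^{2\pi i/m})$. Viewing the Siegel space $\mathfrak H_g$ as a set of complex structures on $W_\R$, we have
\[
\cA_\Gamma(\C)=(W_\Z\rtimes\Gamma)\backslash(W_\R\times\mathfrak H_g).
\]
We write its points as $[w,J]$, or as pairs $(B,Q)$ with the polarisation and level structure understood. The Riemann form of $B$ gives a norm $\|\cdot\|$ on $\Lie(B)$, and so a distance on $B(\C)$.

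The mixed hybrid conjecture of Richard and Yafaev \cite{RY26} predicts that subsets of a mixed hybrid orbit in $\cA_\Gamma$ have weakly special Zariski closures. They reduced it to its mordellic part, which Richard \cite{Ric26} has since settled over $\ol\Q$. A proof of the Zilber--Pink conjecture for mixed Shimura varieties has also been announced \cite{OAI}.

All these statements concern the Zariski topology. Behind them lies a stronger expectation, that Galois orbits \emph{equidistribute} in the weakly special subvarieties in question. Whether such refinements pass from $\mathbf A_\Gamma$ to $\cA_\Gamma$ is asked in the introduction of \cite{RY26}. In this article we answer the question for isogeny orbits of semisimple type, and prove the refinement in $\mathbf A_\Gamma$ at the same time. The answer is positive for torsion points. For points of infinite order it is negative, and we determine the obstruction.

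\subsection{Main statements}

Let $A$ be an abelian variety over a finitely generated field $K\subseteq\C$ and let $P\in A(K)$. Let $M$ be the Mumford--Tate group of $A$ and $H\leq M$ its Hodge group. We take $K$ large enough that $e^{2\pi i/m}\in K$ and that $\Gal(\ol K/K)$ acts on the torsion of $A$ through $M(\wh\Z)$. In particular all endomorphisms of $A$ are defined over $K$. \emph{Throughout the article we assume:}
\begin{equation}\tag{H}\label{H}
\text{$H$ is semisimple, and $A$ satisfies the Mumford--Tate conjecture.}
\end{equation}
The first condition holds whenever $A$ has no simple factor of type IV. Both are known for products of elliptic curves without CM. More generally, they are known when each simple factor of $A$ either has dimension at most $3$ and is not of type IV, or has odd dimension and endomorphism ring $\Z$ (see \cite{Com} for products). For all such $A$ our results are unconditional.

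\begin{definition}
The \emph{mixed isogeny orbit} $I_\Gamma(A,P)$ is the set of $(B,Q)\in\cA_\Gamma(\C)$ such that $B$ is a quotient of a power of $A$, and $d\cdot Q=\varphi(P)$ for some $d\geq1$ and $\varphi\in\Hom(A,B)$.

Let $F\leq W\rtimes G$ be a connected $\Q$-subgroup whose radical is unipotent, and let $\xi\in W_\R\times\mathfrak H_g$. The quotient $(F(\R)^+\cap(W_\Z\rtimes\Gamma))\backslash F(\R)^+$ has an invariant probability measure. Its image in $\cA_\Gamma(\C)$ under $l\mapsto[l\xi]$ is called a \emph{real weakly special measure}.
\end{definition}

Thus $I_\Gamma(A,P)$ is the part of the mixed hybrid orbit of \cite{RY26} in which no CM factor is added. The second notion extends one from \cite{RY17}.

For a $\ol K$-point $z$ of a $K$-variety, $\mu_z$ denotes the uniform probability on $\Gal(\ol K/K)\cdot z$. Limits of measures are tight, that is, taken against bounded continuous functions.

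\begin{theorem}\label{thm:main}
Let $(z_n)$ be a sequence in $I_\Gamma(A,P)$. After extracting a subsequence, there are real weakly special measures $\mu_1,\ldots,\mu_k$, with supports $Z_1,\ldots,Z_k$, such that the following hold.
\begin{enumerate}
\item\label{m1} The sequence $\mu_{z_n}$ converges to a convex combination of $\mu_1,\ldots,\mu_k$.
\item\label{m2} The image of each $Z_i$ in $\mathbf A_\Gamma$ is a weakly special subvariety.
\item\label{m3} Every conjugate of $z_n$ is at distance $o(1)$, inside its own fibre, from $Z_1\cup\ldots\cup Z_k$.
\item\label{m4} If $P$ is torsion, the $Z_i$ are weakly special subvarieties of $\cA_\Gamma$, and their union contains every conjugate of every $z_n$.
\end{enumerate}
\end{theorem}

A weakly special $Y\subseteq\cA_\Gamma$ with image $S\subseteq\mathbf A_\Gamma$ carries a canonical probability $\mu_Y$. It is proportional to $\omega_1^{\dim S}\wedge\omega_2^{\dim Y-\dim S}$, where $\omega_1$ is the invariant K\"ahler form of $\mathfrak H_g$ and $\omega_2$ is the constant form $\psi$ on $W_\R$. A sequence in an irreducible variety is \emph{generic} if each proper closed subvariety contains only finitely many of its terms.

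\begin{corollary}[Equidistribution of torsion points over an isogeny orbit]\label{cor:torsion}\leavevmode
\begin{enumerate}
\item\label{c1} Let $(z_n)$ in $I_\Gamma(A,0)$ be generic in a geometrically irreducible closed $K$-subvariety $Y\subseteq\cA_\Gamma$. Then $Y$ is weakly special and $\mu_{z_n}\to\mu_Y$.
\item\label{c2} The archimedean closure of a Galois stable subset of $I_\Gamma(A,0)$ equals its Zariski closure. It is a finite union of weakly special subvarieties.
\end{enumerate}
\end{corollary}

On the zero section, this is the equidistribution form of the generalised Andr\'e--Pink--Zannier conjecture for $A$. That form was known in two main situations.
\begin{itemize}
\item The point is Galois generic in the ambient Shimura variety. Pink \cite{Pink} treated this case using \cite{COU}; see \cite{Ric13} for modular curves.
\item The Hecke operators involve only a fixed finite set of primes. This is due to Richard and Yafaev \cite{RY17}, who do not need $H$ to be semisimple.
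\end{itemize}
For instance, let $A$ be an elliptic curve without CM. Corollary~\ref{cor:torsion} applies to every generic sequence in $\mathbf A_\Gamma$ of principally polarised varieties isogenous to $A^g$. For $g\geq2$ these are not Galois generic, and the isogenies may involve any primes.

\subsection{The mordellic case}

Corollary~\ref{cor:torsion} does not extend to points of infinite order, even in an ordinary Hecke orbit of the universal elliptic curve.

\begin{theorem}\label{thm:counter}
Let $g=1$, let $A$ be an elliptic curve without CM, let $P$ have infinite order, and let $\varrho\in\R_{\geq0}$. There are isogenies $\varphi_n:A\to B_n$ such that $z_n=(B_n,\varphi_n(P))$ is generic in the surface $\cA_\Gamma$, while every limit of $(\mu_{z_n})$ is carried by
\[
\{(B,\exp v)\mid v\in\Lie(B),\ \|v\|=\varrho\}.
\]
\end{theorem}

The cause is that a multiple of $P$ can have a very short logarithm. The following invariant detects this.

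\begin{definition}
Let $\Pi(B)\leq\Lie(B)$ be the subgroup generated by the $\varphi(\lambda)$, where $\varphi\in\Hom(A,B)$, $\lambda\in\Lie(A)$ and $\exp\lambda\in\Z\cdot P$. Put
\[
\size(B,Q)=\inf\bigl\{\|\alpha\|+\|v\|\ \big|\ 0\neq\alpha\in\End(B),\ v\in\Pi(B),\ \alpha(Q)=\exp v\bigr\},
\]
where $\|\alpha\|$ is the operator norm on $\Lie(B)$.
\end{definition}

\begin{theorem}[Criterion for equidistribution]\label{thm:criterion}
Let $S\subseteq\mathbf A_\Gamma$ be a special subvariety, defined over $K$, whose connected algebraic monodromy group equals its generic Hodge group. Put $Y=\cA_\Gamma|_S$. Let $(z_n)$ be a sequence in $Y\cap I_\Gamma(A,P)$ whose image in $S$ is generic. Then
\[
\mu_{z_n}\to\mu_Y\quad\Longleftrightarrow\quad\size(z_n)\to+\infty.
\]
\end{theorem}

One may take for $S$ the whole of $\mathbf A_\Gamma$, a Hilbert modular variety, or a product of modular curves. In a single fibre, a Galois orbit of division points of $P$ is large only if the denominators are large. Here equidistribution can occur with denominator $d=1$, through the variation of the fibre alone.

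\subsection{Special points}

Our last result adds CM coordinates.

\begin{theorem}[Hybrid equidistribution]\label{thm:hybrid}
Let $(z_n)$ and $Y$ be as in Corollary~\ref{cor:torsion}\eqref{c1}, or as in Theorem~\ref{thm:criterion} with $\size(z_n)\to+\infty$. Let $d\geq 1$. Let $(w_n)$ be a sequence of points of a $K$-variety, each defined over an abelian extension of a field of degree at most $d$ over $K$. If $\mu_{w_n}\to\mu$, then $\mu_{(z_n,w_n)}\to\mu_Y\otimes\mu$.
\end{theorem}

The special points of a given mixed Shimura variety satisfy the condition on $w_n$. Hence any equidistribution theorem for special points, such as \cite{Duke,Kh}, combines with ours in the product.

We do not reach the whole mixed hybrid orbit. Our method uses only unipotent flows, and says nothing about the central torus of a Hodge group. So it does not treat a CM factor glued to $A$ by isogenies of unbounded degree, nor remove the first condition in \eqref{H}.

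\subsection{Strategy}

\subsubsection{Galois orbits as arithmetic orbits}
Under \eqref{H}, the Galois image on the affine Tate module of $(A,P)$ contains an arithmetic group $\Delta$. So each Galois orbit is a union of finite $\Delta$-orbits. This treats all primes at once, by dynamics at the real place. We suspend the action of $\Delta$ and apply the theorem of Mozes and Shah. The use of Ratner's theory on finite orbits follows Eskin and Oh \cite{EO} (see also \cite{BQ}). Its use in Shimura varieties follows Clozel and Ullmo \cite{CU}, and Chen \cite{Chen} in the mixed case. These ideas suffice when $P$ is torsion.

\subsubsection{Making the point periodic}
When $P$ has infinite order, its logarithm $p$ is a real vector with infinite $\Delta$-orbit. The Galois orbit is then a finite $\Delta$-orbit of affine lattices, translated by a vector $f(p)$ which is typically very large. The translation destroys the invariance.

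To restore it, we record the whole linear map $a\mapsto f(ap)$ on the algebra spanned by $H$. This map is \emph{fixed} by $\Delta$, and its value at $a=1$ is $f(p)$. We obtain finite orbits again, in a larger homogeneous space which does not depend on the point. The device is in the spirit of Furstenberg's proof of Weyl's theorem by skew products. No height estimate is needed.

The Galois action is described in \S\ref{sec:galois}, the homogeneous space in \S\ref{sec:space}, and the limits of periodic orbits in \S\ref{sec:limits}. The proofs are completed in \S\S\ref{sec:proof}--\ref{sec:mordellic}.

\section{Galois actions on a mixed isogeny orbit}\label{sec:galois}

Let $V_\Z=H_1(A(\C);\Z)$, let $V=V_\Z\otimes\Q$, and let $J_A\in H(\R)$ be the complex structure. We use the following standard facts: $M$ is generated by $H$ and the homotheties; $-1=J_A^2$ lies in $H$; and $H$ has no $\Q$-simple factor which is compact over $\R$.

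Replacing $P$ by a non-zero multiple does not change $I_\Gamma(A,P)$, and changes the size by a bounded factor. We may thus assume that the Zariski closure of $\Z\cdot P$ is an abelian subvariety $A_P$, possibly zero. Let $V_{P,\Z}\leq V_\Z$ be its homology, let $V_P=V_{P,\Z}\otimes\Q$, and fix $p\in V_P\otimes\R$ with $\exp p=P$. Put
\[
D=V_P\rtimes H,\qquad D'=V_P\rtimes M,\qquad G'=GSp(W).
\]

\subsection{The affine Tate module}

For $\sigma\in\Gal(\ol K/K)$, let $u\in M(\wh\Z)$ be its action on the Tate module. Define $\tau\in V_{P,\Z}\otimes\wh\Z$ by
\[
\sigma(\exp(p/j))=\exp(p/j)-\tau/j\qquad(j\geq1),
\]
where $\tau/j$ is read as a point of $A_P[j]$. Then $\rho(\sigma)=(\tau,u)$ defines a continuous homomorphism $\rho:\Gal(\ol K/K)\to D'(\wh\Z)$. We rely on three results.
\begin{itemize}
\item Under the Mumford--Tate conjecture, the $\ell$-adic Galois image has index bounded independently of $\ell$ in $M(\Z_\ell)$ (\cite[Th.~A]{CM}).
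\item Over a finite extension of $K$, the Galois image in $M(\wh\Z)$ is the product of its $\ell$-adic projections (\cite{Serre,GP}).
\item As $\sigma$ ranges through $\Gal(\ol K/K(A_{tors}))$, the elements $\tau$ form an open subgroup of $V_{P,\Z}\otimes\wh\Z$ (Ribet's Kummer theory \cite{Ribet}; see \cite[\S4]{RY26}).
\end{itemize}

\begin{proposition}\label{prop:Delta}
For every $d\geq1$ there is an arithmetic subgroup $\Delta\leq D(\Z)\cap D(\R)^+$ such that
\[
\Delta\leq\rho(\Gal(\ol K/K'^{ab}))\quad\text{whenever }[K':K]\leq d.
\]
\end{proposition}

\begin{proof}
Let $\wt H$ be the simply connected cover of $H$, let $\wt D=V_P\rtimes\wt H$, and choose an integral structure for which $\wt D(\wh\Z)$ maps into $D(\wh\Z)$. For large $\ell$, the group $\wt D(\Z_\ell)$ is topologically perfect, and is topologically generated by its pro-$\ell$ subgroups. It therefore has no proper open subgroup of index less than $\ell$, and neither does $\wt H(\Z_\ell)$.

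The first two results above show that the Galois image in $M(\wh\Z)$ has open inverse image in $\wt H(\wh\Z)$. By the third, the image of $\rho$ has open inverse image in $\wt D(\wh\Z)$. So the groups $\rho(\Gal(\ol K/K'))$ have inverse images of bounded index. As $\wt D(\wh\Z)$ has finitely many open subgroups of each index, these inverse images contain a common open subgroup.

The closed commutator subgroup of that subgroup is again open, because $\Lie(D)$ is perfect and almost all $\wt D(\Z_\ell)$ are topologically perfect. It maps into every $\rho(\Gal(\ol K/K'^{ab}))$. Its intersection with $\wt D(\Q)$ is arithmetic, and we take for $\Delta$ the image of this intersection in $D(\Q)$.
\end{proof}

We fix such a group $\Delta$. The value of $d$ matters only for Theorem~\ref{thm:hybrid}.

\subsection{Presentations}

Let $z=(B,Q)\in I_\Gamma(A,P)$. Identify $H_1(B(\C);\Z)$ with $W_\Z$, compatibly with the polarisation and level structure. Then $W$ is a quotient Hodge structure of a power of $V$. We obtain:
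\begin{itemize}
\item a $\Q$-morphism $\phi:M\to G'$ which is the identity on homotheties and sends $H$ into $G$;
\item an $M$-equivariant $\Q$-linear map $f:V_P\to W$ and a vector $r\in W$,
\end{itemize}
such that
\[
z=[\,r+f(p),\ \phi(J_A)\,].
\]
We call $(\phi,f,r)$ a \emph{presentation} of $z$. We also view $\phi$ as a morphism on $D'$, trivial on $V_P$.

\begin{lemma}\label{lem:action}
Let $(\phi,f,r)$ be a presentation of $z$, and let $\rho(\sigma)=(\tau,u)$. There are $q\in G(\Q)$ and $r'\in W$ such that
\[
q\phi(u)\in\ker\bigl(G'(\wh\Z)\to G'(\Z/m)\bigr),\qquad r'-q\bigl(\phi(u)r-f(\tau)\bigr)\in W_\Z\otimes\wh\Z.
\]
For any such $q$ and $r'$, the triple $(q\phi q^{-1},qf,r')$ is a presentation of $\sigma(z)$.
\end{lemma}

\begin{proof}
The multiplier of $\phi(u)$ is the cyclotomic character of $\sigma$, a unit congruent to $1$ modulo $m$. So $q$ exists by strong approximation in $G$. The existence of $r'$ is clear.

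Choose an abelian subvariety $A'$ of a power of $A$ and an isogeny $\pi:A'\to B$. Use $\pi$ to identify $H_1(A';\Z)$ with a sublattice $W'\leq W_\Z$. The variety $A'$, its polarisations, and all homomorphisms $A_P\to A'$ are defined over $K$. Moreover $\sigma$ acts on $A'_{tors}=W/W'$ by $\phi(u)$.

Hence $\sigma(B)=A'/\sigma(\ker\pi)$ has period lattice
\[
W\cap\phi(u)(W_\Z\otimes\wh\Z)=q^{-1}W_\Z.
\]
Its polarisation has the same pull-back to $A'$ as that of $B$, so its Riemann form is still $\psi$. Its level structure is the standard one transported by $\phi(u)$, or equivalently by $q^{-1}$.

Choose $j\geq1$ such that $jf$ comes from a homomorphism $A_P\to A'$. Then $Q$ is the image under $\pi$ of $\exp(r)+(jf)(\exp(p/j))$. The conjugate of this point of $A'$ is the sum of $\exp f(p)$ and the torsion point $\phi(u)r-f(\tau)$. Transporting everything by $q$ gives the lemma.
\end{proof}

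\section{An auxiliary homogeneous space}\label{sec:space}

Since $H$ is semisimple, the morphisms $H_\R\to G_\R$ form finitely many $G(\R)$-conjugacy classes. By Lemma~\ref{lem:action}, conjugate points have presentations in the same class. All our statements may be checked on subsequences. We therefore fix $\phi_0:M_\R\to G'_\R$, and consider only presentations in which $\phi=c\phi_0c^{-1}$ for some $c\in G(\R)$. Put $J_0=\phi_0(J_A)$.

\subsection{The groups}

Let $R\leq\End(V_P)$ be the $\Q$-algebra spanned by the image of $H(\Q)$, and let $R_\Z=R\cap\End(V_{P,\Z})$. Put
\[
U=\Q\oplus V_P\oplus R,\qquad U_\Z=\Z\oplus V_{P,\Z}\oplus R_\Z,\qquad e=(1,0,1)\in U_\Z.
\]
Let $D'$ act on $U$ by
\[
(t,\gamma)\cdot(s,v,a)=(s,\ st+\gamma v,\ \gamma a).
\]
Then $(t,\gamma)\cdot e=(1,t,\gamma)$. As $-1\in H$, we see that
\begin{equation}\label{eq:span}
D(\Q)\cdot e\text{ spans }U.
\end{equation}

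Let $E=\Hom(U,W)$ and $E_\Z=\Hom(U_\Z,W_\Z)$. The group $G'\times D'$ acts on $E$ by $(c,\delta)\cdot\beta=c\circ\beta\circ\delta^{-1}$. We identify $W$ with the subspace of $E$ formed by the maps which vanish on $V_P\oplus R$. Define
\[
\bG_0=E\rtimes G\ \leq\ \bG=E\rtimes(G\times D)\ \leq\ \bG'=E\rtimes(G'\times D').
\]
The group $\bGa=E_\Z\rtimes(\Gamma\times\Delta)$ has finite index in $\bG'(\Z)$. Put
\[
\cY=\bGa\backslash\bG(\R)^+,\qquad\cX=(E_\Z\rtimes\Gamma)\backslash\bG_0(\R).
\]
Thus $\cX$ is the fibre of $\cY\to\Delta\backslash D(\R)^+$ over the trivial coset. There is a continuous map
\[
\ev:\cX\to\cA_\Gamma(\C),\qquad(\beta,c)\mapsto[\beta(e),\ cJ_0c^{-1}].
\]

Let $\Psi_0(\delta)=(0,\phi_0(\delta),\delta)$. Through $\Psi_0$, the group $D(\R)^+$ acts on $\cY$ on the right. The subgroup $\Delta$ preserves $\cX$, and acts there by
\begin{equation}\label{eq:Deltaaction}
(\beta,c)\cdot\delta=(\beta\circ\delta,\ c\phi_0(\delta)).
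\end{equation}

For a small neighbourhood $\Omega$ of $1$ in $D(\R)^+$, the action identifies $\cX\times\Omega$ with an open subset of $\cY$. There, any $D(\R)^+$-invariant probability $\nu$ is the product of a Haar measure and a $\Delta$-invariant probability $\theta$ on $\cX$. We call $\theta$ the \emph{slice} of $\nu$. Testing against product functions shows that convergence of invariant probabilities implies convergence of their slices.

\subsection{Representatives}

To a presentation $\pi=(\phi,f,r)$ of $z$ we attach $\beta_\pi\in E\otimes\R$, defined by
\begin{equation}\label{eq:beta}
\beta_\pi(s,v,a)=sr+f(v)+f(ap).
\end{equation}
A \emph{representative} of $z$ is an element $x=(\beta_\pi+b,c)\in\bG_0(\R)$, where $\pi$ is a presentation of $z$, $b\in E_\Z$ and $\phi=c\phi_0c^{-1}$. We have $\ev(x)=z$. Put $\Psi_x=x\Psi_0x^{-1}$.

\begin{proposition}\label{prop:rep}
Let $x$ be a representative of $z$.
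\begin{enumerate}
\item\label{r1} The morphism $\Psi_x:D'\to\bG'$ is defined over $\Q$.
\item\label{r2} For every $\sigma\in\Gal(\ol K/K)$ there is $\wt q\in\bG_0(\Q)$ such that $\wt qx$ represents $\sigma(z)$ and $\wt q\,\Psi_x(\rho(\sigma))\in\bG'(\wh\Z)$.
\item\label{r3} The $\Delta$-orbit of $x$ in $\cX$ is finite. If $\rho(\sigma)=\delta^{-1}$ with $\delta\in\Delta$, then every lift of $x\cdot\delta$ to $\bG_0(\R)$ represents $\sigma(z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $b=0$; for \eqref{r2} one then replaces $\wt q$ by $\wt qb^{-1}$.

The last term of \eqref{eq:beta} is the only one which is not rational, and it is $D'$-equivariant. For $\delta=(t,\gamma)$, a direct computation gives
\begin{equation}\label{eq:Psi}
\Psi_x(\delta)=\bigl(r-\phi(\gamma)r+f(t),\ \phi(\gamma),\ \delta\bigr),
\end{equation}
with first component in $W\leq E$. This proves \eqref{r1}.

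For \eqref{r2}, take $q$ and $r'$ from Lemma~\ref{lem:action} and put $\wt q=(r'-qr,q)$. Then $\wt qx=(\beta_{\pi'},qc)$ with $\pi'=(q\phi q^{-1},qf,r')$. By \eqref{eq:Psi},
\[
\wt q\,\Psi_x(\rho(\sigma))=\bigl(r'-q(\phi(u)r-f(\tau)),\ q\phi(u),\ \rho(\sigma)\bigr)\in\bG'(\wh\Z).
\]

By \eqref{r1}, the stabiliser $\Delta_x=\Delta\cap\Psi_x^{-1}(\bGa)$ has finite index in $\Delta$. If $\rho(\sigma)=(t,\gamma)^{-1}\in\Delta$, we may choose $q=\phi(\gamma)$ and $r'=r+f(t)$. Then $\wt qx=(\beta_\pi\circ\delta,c\phi_0(\delta))$, which is \eqref{eq:Deltaaction}. Finally, the set of representatives of a point is stable under $E_\Z\rtimes\Gamma$. This proves \eqref{r3}.
\end{proof}

The $D(\R)^+$-orbit of $x$ in $\cY$ is thus isomorphic to $\Delta_x\backslash D(\R)^+$. Let $\nu_x$ be its invariant probability. The slice $\theta_x$ is uniform on $x\cdot\Delta$. By Lemma~\ref{lem:action}, the Galois action on $I_\Gamma(A,P)$ factors through $\rho$. By \eqref{r3},
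\begin{equation}\label{eq:piece}
\ev_*\theta_x\text{ is the uniform probability on }\rho^{-1}(\Delta)\cdot z.
\end{equation}
So, for any choice of a representative $x(z')$ of each conjugate $z'$ of $z$,
\begin{equation}\label{eq:average}
\mu_z=\int\ev_*\theta_{x(z')}\ d\mu_z(z').
\end{equation}

\section{Limits of periodic orbits}\label{sec:limits}

\subsection{Unipotent flows}

The unipotent elements of $D(\R)^+$ generate a normal subgroup with compact quotient. As $H$ has no compact $\Q$-factor, $\Delta_x$ is dense in that quotient, by Borel's density theorem. Hence this normal subgroup is ergodic for $\nu_x$. By \cite[Lem.~2.3]{MS}, so is one of its unipotent one-parameter subgroups.

We use the following two theorems.

\begin{theorem}[{Dani--Margulis; see \cite[Th.~5.2]{KM}}]\label{thm:DM}
There are $C,a>0$, depending only on $g$, with the following property. Let $u(t)$ be a unipotent one-parameter group acting on a Euclidean space of dimension $2g$, let $\mathcal L$ be a lattice, and let $T>0$. Assume that each non-zero primitive sublattice $\mathcal L'$ is such that $u(t)\mathcal L'$ has covolume at least $1$ for some $t\in[0,T]$. Then the set of $t\in[0,T]$ for which $u(t)\mathcal L$ has a non-zero vector of norm less than $\eps$ has measure at most $C\eps^aT$.
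\end{theorem}

\begin{theorem}[{Mozes--Shah \cite[Th.~1.1]{MS}, with \cite[Prop.~3.2]{Shah}}]\label{thm:MS}
Let $\nu_n$ be probabilities on $\cY$, each invariant and ergodic under some unipotent one-parameter subgroup. Assume that they converge to a probability $\nu$, and let $\bGa x_\infty\in\Supp\nu$. Then there are a connected $\Q$-subgroup $L\leq\bG$, whose radical is unipotent, and elements $\eps_n\to1$ of $\bG(\R)^+$, such that:
\begin{itemize}
\item the orbit $\bGa\backslash\bGa L(\R)^+x_\infty$ is closed, and $\nu$ is its invariant probability;
\item for large $n$ we have $\bGa x_\infty\eps_n\in\Supp\nu_n\subseteq(\Supp\nu)\cdot\eps_n$.
\end{itemize}
\end{theorem}

\subsection{No escape of mass}

\begin{lemma}\label{lem:tight}
The measures $\nu_x$, as $x$ ranges through all representatives, form a tight family.
\end{lemma}

\begin{proof}
The map $\cY\to\Gamma\backslash G(\R)\times\Delta\backslash D(\R)^+$ is proper, and the image of $\nu_x$ in the second factor is independent of $x$. So it suffices to treat the first factor. We give $W_\R$ the norm defined by $\psi$ and $J_0$, and attach to $\Gamma c$ the lattice $c^{-1}W_\Z$.

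The image of $\nu_x$ is carried by $\Gamma\phi(H(\R)^+)c$. Moving $c$ within $\phi(H(\R)^+)c$, we may assume that a unipotent trajectory $\Gamma c\phi_0(u(t))$ is equidistributed for it. Let $w\in\bigwedge^kW_\Z$ correspond to a primitive sublattice. The square of its covolume at time $t$ is the polynomial $\|\phi_0(u(t))^{-1}c^{-1}w\|^2$.

Suppose that this polynomial is bounded. Then $c\phi_0(u(t))c^{-1}$ fixes $w$. The trajectory is dense, so $\phi(H(\R)^+)w$ lies in the discrete set $\Gamma w$, and $\phi(H)$ fixes $w$. The sublattice therefore spans a complex subspace for $cJ_0c^{-1}\in\phi(H(\R))$. Its covolume is then the absolute value of the Pfaffian of $\psi$ on it, which is a positive integer.

Only finitely many primitive sublattices have covolume less than $1$ at $t=0$. By the above, the covolume of each of them tends to infinity. So Theorem~\ref{thm:DM} applies for all large $T$. The lattices with a non-zero vector of norm less than $\eps$ thus have mass at most $C\eps^a$. We conclude by Mahler's criterion.
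\end{proof}

\subsection{Structure of a limit}

\begin{proposition}\label{prop:limit}
Let $x_n$ be a representative of a conjugate of $z_n$. Assume that $\nu_{x_n}\to\nu$, and let $\theta$ be the slice of $\nu$. Let $x_\infty\in\bG_0(\R)$ lift any point of $\Supp\theta$, and let $L$ be as in Theorem~\ref{thm:MS}. Put
\[
\Lambda=x_\infty^{-1}L(\R)^+x_\infty,\qquad\Lambda_0=\Lambda\cap\bG_0(\R),\qquad L_0=(L\cap\bG_0)^0.
\]
Let $F\leq W\rtimes G$ be the image of $L_0$ under $(\beta,c)\mapsto(\beta(e),c)$, and let $N$ be its image in $G$. After discarding finitely many terms, the following hold.
\begin{enumerate}
\item\label{l1} One can replace $x_n$ by another representative of a conjugate of $z_n$, without changing $\nu_{x_n}$, so that
\[
x_n\to x_\infty,\qquad x_n\in L(\R)^+x_\infty\eps_n,\qquad\Psi_{x_n}(D)\leq L,
\]
where $\eps_n=(\eta_n,k_n)\in\bG_0(\R)$ tends to $1$ and centralises $\Psi_0(H)$.
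\item\label{l2} The measure $\theta$ is the average of the invariant probabilities on finitely many closed $\Lambda_0$-orbits. The orbit through $x_\infty$ is mapped by $\ev$ to a real weakly special measure for $F$. Call its support $Z$.
\item\label{l3} The group $N$ is semisimple. The image of $Z$ in $\mathbf A_\Gamma$ is a weakly special subvariety, and contains the image of $\ev(x_n)$.
\item\label{l4} If $P$ is torsion, then $\eta_n=0$ and $Z$ is a weakly special subvariety containing $\ev(x_n)$. The measure in \eqref{l2} is $\mu_Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eps_n$ be given by Theorem~\ref{thm:MS}. The measure $\nu$ is invariant, so $\Psi_0(D(\R)^+)\leq\Lambda$. The inclusion of supports gives $\eps_n\Psi_0(D(\R)^+)\eps_n^{-1}\leq\Lambda$.

We thus have morphisms $\Lie(H_\R)\to\Lie(\Lambda)$ converging to the differential of $\Psi_0$. By Whitehead's lemma, morphisms from a semisimple Lie algebra are locally rigid. So there are $l_n\to1$ in $\Lambda$ such that $l_n\eps_n$ centralises $\Psi_0(H)$. Replace $\eps_n$ by $l_n\eps_n$; this keeps $\Supp\nu_{x_n}\subseteq(\Supp\nu)\eps_n$. The centraliser of $H$ in $D$ is finite, so $\eps_n\in\bG_0(\R)$ for large $n$.

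Since $\theta_{x_n}\to\theta$, the orbits $x_n\cdot\Delta$ have lifts converging to $x_\infty$. By Proposition~\ref{prop:rep}\eqref{r3} we may call these lifts $x_n$. The set $\bGa L(\R)^+x_\infty$ is a locally finite union of cosets of $\Lambda$. It contains the connected set $x_n\Psi_0(D(\R)^+)\eps_n^{-1}$, which passes close to $x_\infty$. Therefore
\begin{equation}\label{eq:inside}
x_n\Psi_0(D(\R)^+)\subseteq L(\R)^+x_\infty\eps_n.
\end{equation}
This proves \eqref{l1}.

We have $\Lambda=\Lambda_0\rtimes\Psi_0(D(\R)^+)$. So $\Lambda_0$ is connected and equals $x_\infty^{-1}L_0(\R)^+x_\infty$. Since $L_0$ is normal in $L$, its radical is unipotent. Hence the $\Lambda_0$-orbit of $x_\infty$ is closed and has finite volume. The support of $\theta$ is the union of the $\Delta$-translates of this orbit. These are finite in number, because the arithmetic group $\bGa\cap L(\R)^+$ maps onto a subgroup of finite index in $\Delta$. As $\theta$ is invariant under $\Lambda_0$ and $\Delta$, we obtain \eqref{l2}.

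The element $k_n$ commutes with $J_0\in\phi_0(H(\R))$. So for every $(\beta,c)$,
\begin{equation}\label{eq:shift}
\ev\bigl((\beta,c)\eps_n\bigr)=[\beta(e)+c\eta_n(e),\ cJ_0c^{-1}].
\end{equation}
This point lies in the same fibre as $\ev(\beta,c)$, at distance at most $\|\eta_n(e)\|$, the norm being that of $J_0$.

Let $(\phi_n,f_n,r_n)$ be the presentation underlying $x_n$, and put $J_n=\phi_n(J_A)$. By \eqref{l1} we have $x_n\in L_0(\R)^+x_\infty\eps_n$. So the image of $Z$ in $\mathbf A_\Gamma$ is the image of $N(\R)^+\cdot J_n$. Since $\Psi_{x_n}(D)\leq L$, the group $N$ is normalised by $\phi_n(M)$. In particular it is stable under the Cartan involution of $G_\R$ defined by $J_n$, so it is reductive. Its radical is unipotent, so it is semisimple. Finally $N$ is normal in the reductive $\Q$-group $N\cdot\phi_n(M)$, through which the Hodge structure $J_n$ factors. The image of $N(\R)^+\cdot J_n$ is therefore weakly special. This proves \eqref{l3}.

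If $P$ is torsion, then $V_P=0$, $R=0$ and $E=W$. The vector $\eta_n$ is fixed by $\phi_0(-1)=-1$, so it vanishes. By \eqref{eq:shift} we have $\ev(x_n)\in Z$. Write $x_n=(r,c)$; the vector $r$ is rational. Taking $r$ as origin of $W$, the group $F=L_0$ is normalised by $\phi_n(H)$, and in particular by $-1$. Hence $F=W_0\rtimes N$, where $W_0\leq W$ is stable under $N$ and $\phi_n(H)$. So $Z$ is the image of
\[
(r+W_0\otimes\R)\times N(\R)^+\cdot J_n.
\]
This is a torsion translate of a family of abelian subvarieties over a weakly special base, so $Z$ is weakly special. The volume form defining $\mu_Z$ is $F(\R)^+$-invariant, which identifies the measure. This proves \eqref{l4}.
\end{proof}

The point $x_\infty$ was arbitrary. So the proposition describes each of the finitely many terms of $\ev_*\theta$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A Galois orbit may split into an unbounded number of $\Delta$-orbits. We must show that together they give only finitely many limits.

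Consider all subsequences of $(z_n)$, and all choices of representatives $x_n$ of conjugates of $z_n$, such that $\nu_{x_n}$ converges. Such choices exist by Lemma~\ref{lem:tight}. Select one for which the support of the limit has the \emph{smallest dimension}. Apply Proposition~\ref{prop:limit} to it, and write $\Psi_n=\Psi_{x_n}$.

\subsection{Adding the homotheties}

\begin{lemma}\label{lem:Lprime}
There is a $\Q$-subgroup $L'\leq\bG'$ such that $L'\cap\bG=L$, and $\Psi_n(D')\leq L'$ for all $n$.
\end{lemma}

\begin{proof}
Let $\omega$ and $\omega_n$ be the restrictions of $\Psi_0$ and $\Psi_n$ to the homotheties of $M$. The weights of $\omega$ on $\Lie(\bG)$ are $0$ and $1$. The part of weight $1$ corresponds to the commutative normal subgroup $\mathbf U=W\times V_P$. Hence $\bG=\mathbf U\rtimes Z_{\bG}(\omega)$, and $\omega_n=y_n\omega y_n^{-1}$ for some $y_n\in\mathbf U(\R)$.

Since $-1\in H$, we have $\omega_n(-1)\in L$. The eigenspaces of this element on $\Lie(\bG)$ are the weight spaces of $\omega_n$. So $\omega_n$ normalises $L$. Moreover
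\[
\omega_n(-1)\,\omega_{n'}(-1)^{-1}=2(y_n-y_{n'})
\]
lies in the vector group $L\cap\mathbf U$. Thus $y_n-y_{n'}\in L(\R)$, and the group $L'=L\cdot\omega_n(GL(1))$ does not depend on $n$. It is defined over $\Q$ and contains $\Psi_n(D')$. Finally $\omega_n(\lambda)\in\bG$ only if $\lambda=\pm1$, so $L'\cap\bG=L$.
\end{proof}

\subsection{Finitely many orbits}

For each $n$ and each conjugate $z'$ of $z_n$, Proposition~\ref{prop:rep}\eqref{r2} provides a representative $x(z')=\wt qx_n$. By Lemma~\ref{lem:Lprime}, the element $\wt q$ lies in
\[
\mathcal Q=\bG_0(\Q)\cap\bigl(\bG'(\wh\Z)\cdot L'(\A_f)\bigr).
\]

By Borel's theorem \cite[Th.~5.1]{Bor}, the set
\[
(\bG'(\wh\Z)\cap L'(\A_f))\backslash L'(\A_f)/L'(\Q)
\]
is finite. Two elements of $\mathcal Q$ which give the same class lie in the same double coset for $\bG'(\Z)$ and $L'(\Q)$. Now $\bGa$ has finite index in $\bG'(\Z)$, and $L'\cap\bG=L$. It follows that $\mathcal Q$ meets only finitely many double cosets $\bGa\wt qL(\Q)$.

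Consequently, as $\wt q$ ranges through $\mathcal Q$, the sets $\bGa\backslash\bGa\wt qL(\R)^+x_\infty$ form a finite collection $\cY_1,\ldots,\cY_j$ of closed $\Lambda$-orbits. By \eqref{eq:inside}, for every conjugate $z'$ of $z_n$,
\begin{equation}\label{eq:Yi}
\Supp\nu_{x(z')}\subseteq\cY_i\cdot\eps_n\quad\text{for some }i.
\end{equation}
Discard those $\cY_i$ which occur for only finitely many $n$, together with these $n$.

\subsection{End of the proof}

Take any sequence of measures satisfying \eqref{eq:Yi}, with $i$ fixed and $n\to\infty$. It is tight by Lemma~\ref{lem:tight}. By Theorem~\ref{thm:MS}, each of its limits is the invariant probability on a closed orbit of a connected group, and this orbit lies in $\cY_i$. That group is contained in $\Lambda$. By our choice of smallest dimension, it equals $\Lambda$. So the sequence converges to the invariant probability on $\cY_i$. Let $\theta_i$ be the slice of this probability.

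The distance from $\ev_*\theta_{x(z')}$ to $\{\ev_*\theta_1,\ldots,\ev_*\theta_j\}$ therefore tends to zero, uniformly in the conjugate $z'$ of $z_n$. By \eqref{eq:average}, a subsequence of $(\mu_{z_n})$ converges to a convex combination of the $\ev_*\theta_i$.

Proposition~\ref{prop:limit} applies to each $\theta_i$. It writes $\ev_*\theta_i$ as a finite average of real weakly special measures, whose supports have weakly special images in $\mathbf A_\Gamma$. This gives \eqref{m1} and \eqref{m2}. Assertion \eqref{m3} follows from \eqref{eq:Yi} and \eqref{eq:shift}. Assertion \eqref{m4} follows from the same two formulas and Proposition~\ref{prop:limit}\eqref{l4}. Theorem~\ref{thm:main} is proved.\qed

\subsection{Proof of Corollary~\ref{cor:torsion}}\label{sec:cor}

Take $P=0$. Any sequence of conjugates of the $z_n$ is generic in $Y$. Indeed, it suffices to test genericity on subvarieties defined over $\ol K$, and each of these has finitely many conjugates.

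Let $x_n$ represent any conjugate of $z_n$, and pass to a subsequence along which $\nu_{x_n}$ converges. By Proposition~\ref{prop:limit}, the limit of $\ev_*\theta_{x_n}$ is an average of measures $\mu_Z$, with $Z$ weakly special. Each $Z$ lies in $Y$, because $Y(\C)$ is closed. Each $Z$ also contains a conjugate of $z_n$ for all large $n$. Hence $Z=Y$. By Lemma~\ref{lem:tight}, we have shown that
\begin{equation}\label{eq:uniform}
\ev_*\theta_{x_n}\to\mu_Y\quad\text{for all representatives $x_n$ of conjugates of $z_n$}.
\end{equation}
With \eqref{eq:average}, this proves \eqref{c1}.

For \eqref{c2}, let $Y$ be an irreducible component of the Zariski closure of the given set. Replace $K$ by a finite extension over which $Y$ is defined. As $\ol K$ is countable, the set contains a sequence which is generic in $Y$. By \eqref{c1}, the variety $Y$ is weakly special, and the conjugates of this sequence are dense in $\Supp\mu_Y=Y(\C)$.\qed

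\section{The mordellic and hybrid cases}\label{sec:mordellic}

\subsection{Short logarithms}

\begin{lemma}\label{lem:size}
Let $\alpha(Q)=\exp v$, with $\alpha\in\End(B)$ and $v\in\Pi(B)$, and let $\sigma\in\Gal(\ol K/K)$. Then $\|\alpha^\sigma\|=\|\alpha\|$, and $\alpha^\sigma(Q^\sigma)=\exp v'$ for some $v'\in\Pi(B^\sigma)$ with $\|v'\|=\|v\|$. In particular the size is constant on Galois orbits.
\end{lemma}

\begin{proof}
The number $\|\alpha\|^2$ is the largest root of the characteristic polynomial of $\alpha^\dagger\alpha$, where $\dagger$ is the Rosati involution. So it is unchanged by $\sigma$.

Write $v=\varphi(\lambda)$, with $\varphi:A^j\to B$ and $\exp\lambda\in(\Z P)^j\leq A^j(K)$. Take $v'=\varphi^\sigma(\lambda)$. The pull-backs to $A^j$ of the polarisations of $B$ and $B^\sigma$ are conjugate N\'eron--Severi classes. They are equal, since all endomorphisms of $A$ are defined over $K$. Evaluating their hermitian forms at $\lambda$ gives $\|v'\|=\|v\|$.
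\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\pi_n:A\to B_n$ be a cyclic isogeny of degree $n$, and choose any level structure on $B_n$. The $B_n$ are pairwise non-isomorphic, and $\pi_n$ multiplies norms by $\sqrt n$.

The closure of $\Z P$ in $A(\C)$ contains a non-trivial real one-parameter subgroup. So infinitely many non-zero integers $j$ are such that $jP$ has a logarithm $\lambda$ with
\[
\bigl|\sqrt n\,\|\lambda\|-\varrho\bigr|<1/n.
\]
Enumerate the irreducible $\ol K$-curves in $\cA_\Gamma$ which are not fibres. Choose such a $j$ for which $(B_n,\pi_n(jP))$ avoids the first $n$ of them, and put $\varphi_n=j\pi_n$. The resulting sequence is generic.

By Lemma~\ref{lem:size} with $\alpha=1$, every conjugate of $z_n$ has the form $(B,\exp v)$ with $\bigl|\|v\|-\varrho\bigr|<1/n$. The theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}\label{sec:crit}

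\subsubsection{Necessity}
Suppose that the size is less than $C$ along a subsequence. Choose $\alpha_n$ and $v_n$ which witness this, and extract so that $\|v_n\|\to\varrho$. Over a compact subset of $\mathfrak H_g$, only finitely many elements of $\End(W_\Z)$ can have norm at most $C$. So, by Lemma~\ref{lem:size}, every limit of $\mu_{z_n}$ is carried by the closed set
\[
\{(B,Q)\mid\exists\,\alpha\in\End(B),\ v\in\Lie(B):\ 0<\|\alpha\|\leq C,\ \|v\|=\varrho,\ \alpha(Q)=\exp v\}.
\]
A sphere meets an affine subspace of positive dimension in a null subset of that subspace. Hence this set has Haar measure zero in every fibre, and the limit is not $\mu_Y$.

\subsubsection{Sufficiency}
Suppose that $\size(z_n)\to+\infty$. It suffices to prove \eqref{eq:uniform}. We may assume that $\nu_{x_n}$ converges, and we use the notation of Proposition~\ref{prop:limit}, with $x_\infty$ arbitrary. Write $x_n=(\beta_n,c_n)$ and $\ev(x_n)=(B_n,Q_n)$, and let $\pi_n=(\phi_n,f_n,r_n)$ be the underlying presentation.

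As in \S\ref{sec:cor}, the image of $Z$ in $\mathbf A_\Gamma$ is $S$. The connected monodromy group of $S$ is then contained in $N$. By the assumption on $S$, it contains the Hodge group $\phi_n(H)$ of $B_n$. So $-1\in\phi_n(H)\leq N$, and the image of $L$ in $G\times D$ is $N\times D$.

The subspace $E_0=L\cap E$ is therefore stable under both $N$ and $D$. Put $W_0=\{\beta(e)\mid\beta\in E_0\}$. If $W_0=W$, then $F=W\rtimes N$, and the corresponding measure is $\mu_Y$, as required.

Suppose that $W_0\neq W$. By \eqref{eq:span}, every element of $E_0$ maps all of $U$ into $W_0$. As $N$ is semisimple, there is a non-zero $\alpha\in\End(W_\Z)$ which commutes with $N$ and vanishes on $W_0$. It is an endomorphism of every $B_n$. Its norm is bounded, because $c_n$ converges.

The map $(\beta,l)\mapsto\alpha\circ\beta$ on $L$ factors through a cocycle $\kappa:N\times D\to E$, defined over $\Q$. The central element $\iota=(-1,1)$ acts on $E$ by $-1$. Comparing $\kappa(\iota l)$ with $\kappa(l\iota)$ gives
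\[
\kappa(l)=b-l\cdot b,\qquad\text{where }b=\kappa(\iota)/2\in E.
\]
After multiplying $\alpha$ by an integer, we may assume $b\in E_\Z$.

We apply this to $\Psi_{x_n}(\delta)\in L$. Its $E$-component is $\beta_n-l\cdot\beta_n$, where $l=(\phi_n(\delta),\delta)$. We find that
\[
\zeta_n:=\alpha\circ\beta_n-b:\ U\otimes\R\to W\otimes\R
\]
is $D$-equivariant, $D$ acting on the target through $\phi_n$. The vector $\zeta_n(1,0,0)$ is fixed by $H$, so it vanishes. By equivariance, $\zeta_n$ vanishes on $\Q\oplus V_P$.

On the other hand, $\zeta_n=\alpha\circ\beta_{\pi_n}+b_n$ for some $b_n\in E_\Z$. Comparing with \eqref{eq:beta}, we obtain:
\begin{itemize}
\item $\alpha(r_n)\in W_\Z$;
\item $\alpha\circ f_n$ maps $V_{P,\Z}$ into $W_\Z$;
\item the restriction $b_n:R_\Z\to W_\Z$ is $H$-equivariant.
\end{itemize}
Put
\[
v_n=\zeta_n(e)=\alpha f_n(p)+b_n(0,0,1).
\]
Then $\exp v_n=\alpha(Q_n)$. The norm of $v_n$ is bounded, because $x_n$ converges.

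The $H$-modules $V_P$ and $R$ are direct summands of powers of $V$. So there is $j\geq1$, independent of $n$, with the following two properties. First, $j\alpha f_n$ extends to a homomorphism $A\to B_n$. Secondly, $j\cdot1\in R_\Z$ lies in the image of some $H$-equivariant map $V_\Z^k\to R_\Z$. Composing that map with $b_n$ gives a homomorphism $A^k\to B_n$ which sends a period to $jb_n(0,0,1)$.

It follows that $jv_n\in\Pi(B_n)$ and $(j\alpha)(Q_n)=\exp(jv_n)$. So $\size(B_n,Q_n)$ is bounded. By Lemma~\ref{lem:size} it equals $\size(z_n)$, a contradiction. Thus $W_0=W$, which proves \eqref{eq:uniform} and Theorem~\ref{thm:criterion}.\qed

\subsection{Proof of Theorem~\ref{thm:hybrid}}

The point $w_n$ is defined over $K_n^{ab}$ for some Galois extension $K_n/K$ of degree at most $d!$. As $K_n^{ab}/K$ is Galois, so are all the conjugates of $w_n$.

Take for $\Delta$ the group attached to $d!$ by Proposition~\ref{prop:Delta}. Every element of $\Delta$ is then induced by a Galois element which fixes each conjugate of $w_n$. By \eqref{eq:piece},
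\[
\mu_{(z_n,w_n)}=\int_{\Gal(\ol K/K)}\ev_*\theta_{x(\sigma z_n)}\otimes\delta_{\sigma w_n}\ d\sigma,
\]
where $\delta_{\sigma w_n}$ is the Dirac mass. In \S\ref{sec:cor} and \S\ref{sec:crit} we established \eqref{eq:uniform}. It says that the first factor tends to $\mu_Y$ uniformly in $\sigma$. Testing against products of bounded continuous functions gives $\mu_{(z_n,w_n)}\to\mu_Y\otimes\mu$.\qed

\end{document}
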